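\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the range of universality of the Nazarov--Sodin constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random spherical harmonics of degree $n$ on $\Sp^2$ with i.i.d.\ coefficients, whose truncated second moment we denote by $V$. We prove that the number of nodal domains and their distribution by diameter obey the Gaussian law in every orthonormal basis if and only if $V(x^2)/V(x)\to1$ and, when the variance is finite, the mean is zero. The expected count has order $n^2$ in every basis if and only if $V(x^2)=O(V(x))$. Thus a finite variance is not necessary for universality, and attraction to the normal law is not sufficient.
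\end{abstract}
\maketitle

\section{Introduction}

\subsection{Nodal domains of spherical harmonics}
Let $\Hc_n$ be the space of real spherical harmonics of degree $n$ on $\Sp^2$, of dimension $N=2n+1$. For $f\in\Hc_n$ put
$$\Nc(f):=\text{number of connected components of }\{f=0\}.$$
The components of $\{f\neq0\}$ are the nodal domains of $f$. Courant's theorem gives $\Nc(f)=O(n^2)$, while the examples of Lewy \cite{L} have $\Nc(f)$ bounded. The heuristics of Berry \cite{Be} and of Bogomolny and Schmit \cite{BS} predict that $n^2$ is the typical order.

A natural model of a typical harmonic is
\begin{equation}\label{model}
f_n=\frac1{\sqrt N}\sum_{k=1}^N a_kY_k,
\end{equation}
where $\{Y_k\}$ is an orthonormal basis of $\Hc_n$ and the $a_k$ are independent copies of a real random variable $a$. For standard Gaussian $a$, Nazarov and Sodin \cite{NS09} proved that
\begin{equation}\label{NS}
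\E[\Nc(f_n)]=c_{NS}\,n^2(1+o(1)),\qquad c_{NS}>0.
\end{equation}
Sartori \cite{Sa} extended \eqref{NS} to every centred $a$ of finite variance and every choice of bases. Here we ask how far this universality goes.

\subsection{Statement of the main results}
Throughout, $a$ is non-constant, and no moment is assumed. Set
$$V(x):=\E[a^2\one_{|a|\le x}],\qquad \Lambda:=\limsup_{x\to\infty}\frac{V(x^2)}{V(x)}\in[1,\infty].$$
A finite variance implies $\Lambda=1$. To record the sizes of the nodal domains $\Omega$ of $f\in\Hc_n$, we write
$$\Nc(f,\varphi):=\sum_\Omega\varphi(n\Diam\Omega)$$
for bounded continuous $\varphi:[0,\infty)\to\R$. For Gaussian coefficients, $\E[\Nc(f_n,\varphi)]/n^2$ has a limit $c(\varphi)$, given by \eqref{cdef} below, and $c(1)=c_{NS}$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\Lambda=1$, and either $\E[a^2]=\infty$ or $\E[a]=0$.
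\item For every sequence of orthonormal bases and every bounded continuous $\varphi$,
$$\E\Big|\frac{\Nc(f_n)}{n^2}-c_{NS}\Big|\to0\qquad\text{and}\qquad \E\Big|\frac{\Nc(f_n,\varphi)}{n^2}-c(\varphi)\Big|\to0 .$$
\item There is a compactly supported Lipschitz $\varphi\ge0$ with $c(\varphi)>0$ such that $\E[\Nc(f_n,\varphi)]/n^2\to c(\varphi)$ for every sequence of orthonormal bases.
\end{enumerate}
\end{thm}

The second result concerns the unweighted count alone.

\begin{thm}\label{second}
Let $c_*(a):=\liminf_{n}\inf_{\{Y_k\}}\E[\Nc(f_n)]/n^2$, the infimum being over orthonormal bases.
\begin{enumerate}
\item $c_*(a)>0$ if and only if $\Lambda<\infty$.
\item For every $\varepsilon>0$ there is $\Lambda_\varepsilon<\infty$, depending only on $\varepsilon$, such that $\Lambda>\Lambda_\varepsilon$ implies $c_*(a)\le\varepsilon$.
\item If $\E[a^2]<\infty$ and $\E[a]\ne0$, then $c_*(a)<c_{NS}$.
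\end{enumerate}
\end{thm}

For example, let $a$ be symmetric with $\P(|a|>x)=x^{-2}(\log x)^{\beta-1}$ for large $x$. If $\beta=0$, then $V(x)\sim2\log\log x$: the variance is infinite and universality holds. If $\beta>0$, then $\Lambda=2^\beta$, so the distribution by diameter is not universal, and for large $\beta$ even \eqref{NS} fails in some bases. If instead $\P(|a|>x)=x^{-2}e^{\sqrt{\log x}}$, then $\Lambda=\infty$, and $\E[\Nc(f_n)]=o(n^2)$ along a subsequence for suitable bases. In all these examples $V$ is slowly varying, so $a$ lies in the domain of attraction of the normal law \cite[XVII.5]{Fe}.

We do not obtain a full equivalence for the single statement \eqref{NS}. By the two theorems, its validity in all bases follows from condition (1) of Theorem \ref{main}, and it forces both the centring in that condition and $\Lambda\le\Lambda_0$, for an absolute constant $\Lambda_0$. The range $1<\Lambda\le\Lambda_0$ is left open for \eqref{NS}.

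The proofs have three parts.
\begin{enumerate}
\item A term $wa_k$ of a weighted sum contributes about $w^2V(1/|w|)$ to the variance of the limit. In any basis, the weights $Y_k(x)/\sqrt N$ that matter lie between two negative powers of $n$. If $\Lambda=1$, then $V$ is almost constant on this range, and the local limit is the isotropic random wave.
\item We build bases in which the frequencies of a given sector are carried by \emph{beams}, that is, harmonics concentrated near a great circle. Beams have larger weights, so they see a smaller value of $V$. If $1<\Lambda<\infty$, the local limit is then an anisotropic Gaussian wave. If $\Lambda$ is very large, we arrange that the beams are invisible at most points and that what remains has few nodal domains.
\item We show that the density of nodal domains of bounded size is analytic in the anisotropy. Strong anisotropy changes this density, and hence so does some arbitrarily weak anisotropy.
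\end{enumerate}

\subsection{Discussion and related results}
The closest result is Sartori's theorem \cite{Sa}, and Proposition \ref{clt} follows his use of an $L^4$ bound in the central limit theorem. The analogous question for nodal volume was studied in \cite{KSW}. Semi-locality, stability of the nodal set and the barrier argument are due to Nazarov and Sodin \cite{NS09,NS16}. Deducing a nodal count from the local limit around a random point goes back to Bourgain \cite{Bo}, Buckley and Wigman \cite{BW} and Ingremeau \cite{In}. Such limits for a fixed sample of the coefficients appear in \cite{AP,Ga}. The Gaussian distribution of nodal domains by volume was found by Beliaev and Wigman \cite{BeW}.

Infinite variance has been treated for the zeros of trigonometric polynomials, locally in \cite{IKM} and globally by Angst, Mansanarez, Pham and Poly \cite{AMPP}. In \cite{AMPP}, all symmetric laws attracted to the normal law give the Gaussian answer. The trigonometric basis is bounded, whereas spherical harmonics can concentrate, and this explains the different threshold. Orthonormal systems of beams were proposed by Sogge and Zelditch \cite{SZ} and constructed by Han \cite{H1,H2}; we use a simple variant whose width is a parameter.

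Kurlberg and Wigman \cite{KW} showed that the Nazarov--Sodin constant of a planar field is a continuous, non-constant function of the spectral measure. Closing the gap left above requires a local form of this. By Proposition \ref{middle}, it would suffice to show that for each $\kappa<1$ one of the functions $\Psi_{p,1}$ in \eqref{Psi} is non-constant on $[\kappa,1]$. Our analyticity argument does not reach the weight $\varphi\equiv1$.

\subsection{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$. The constant may depend on objects fixed in the statement at hand, but never on $n$ or on the basis. The uniform probability measures on $\Sp^2$ and $\Sp^1$ are $\rho$ and $\mu$, the norm of $L^2(\rho)$ is $\|\cdot\|$, and $|\Omega|$ denotes area. Closed spherical discs are $B(x,r)$, and $B_R$ is the open disc of radius $R$ about $0\in\R^2$. All counts are $0$ for $f\equiv0$. A limit valid for every sequence of bases is uniform in the basis, so it is also valid for random bases independent of the coefficients.

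\section{Tools}
The lemmas of this section are proved in Appendix \ref{app}.

\subsection{Harmonic-analysis tools}
Fix $o\in\Sp^2$ and identify its tangent plane with $\R^2$. For $g\in SO(3)$ and $f\in\Hc_n$ put
$$x_g(y):=g\exp_o(y/n),\qquad x_g:=x_g(0),\qquad f^g(y):=f(x_g(y)).$$
Under the Haar probability measure $dg$, each $x_g(y)$ has law $\rho$. Interior elliptic estimates give, for large $n$,
\begin{equation}\label{ell}
\|f^g\|^2_{C^2(B_R)}\lesssim_R n^2\int_{B(x_g,(R+1)/n)}f^2\,d\rho,\qquad\text{so}\qquad\int\|f^g\|^2_{C^2(B_R)}\,dg\lesssim_R\|f\|^2 .
\end{equation}
By the Faber--Krahn inequality \cite[Chapter IV]{Ch}, every nodal domain has $n^2|\Omega|\ge2$ for large $n$. In particular, all our counts are $O(n^2)$. We also use Sogge's bound \cite{So}: $\int f^4d\rho\lesssim n^{1/2}\|f\|^4$ for $f\in\Hc_n$.

\begin{lem}\label{det}
Let $f\in\Hc_n$ and $1\le R\le n$. Then $O(n^2/R)$ nodal domains of $f$ have diameter larger than $R/n$. Moreover $\Nc_{\rm reg}(f)-1\le\Nc(f)\le\Nc(f,1)$, where $\Nc_{\rm reg}$ counts the domains on whose boundary $\nabla f$ does not vanish.
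\end{lem}

\subsection{Orthogonal polynomials tools}
Let $P_n$ be the Legendre polynomial and let $J_0(|y|)=\int e^{i\xi\cdot y}d\mu(\xi)$. The following facts are classical; see \cite{Sz} for the asymptotics. For every orthonormal basis,
\begin{equation}\label{leg}
\frac1N\sum_kY_k(x)\overline{Y_k(x')}=P_n(x\cdot x'),\qquad P_n\Big(\cos\frac tn\Big)\to J_0(t)\quad\text{locally uniformly}.
\end{equation}
Let $\rot_s$ be the rotation by the angle $s$ about the $x_3$-axis. Let $e_k$, $|k|\le n$, be the standard complex basis, so that $e_k(\rot_sx)=e^{iks}e_k(x)$. Sogge and Zelditch \cite{SZ} proved that
\begin{equation}\label{SZ}
\sum_k\int|e_k|^4d\rho\lesssim n\log n .
\end{equation}
For $p\in(0,1)$, a \emph{$p$-sector} is the space $E$ of real functions in the span of $\{e_k:|k|\le k_0\}$, where $k_0/n\to p$. Define $v=v(g)\in\R^2$ by $\rot_sx_g=g\exp_o(sv+O(s^2))$. Then $|v|^2=1-x_3^2$ at the point $x=x_g$. Put
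$$A_g:=\{\xi\in\Sp^1:|\xi\cdot v(g)|\le p\}.$$

\begin{lem}\label{sector}
Let $\{Y\}$ be an orthonormal basis of a $p$-sector. If $v(g)\neq0$, then
$$\frac1N\sum_YY^g(y)Y^g(y')\to\int_{A_g}e^{i\xi\cdot(y-y')}d\mu(\xi).$$
\end{lem}

\subsection{Probabilistic tools}
Give $C^1(\R^2)$ the topology of locally uniform $C^1$ convergence. We say that random harmonics $f_n$ \emph{converge locally} to $F$ if $f_n^g\to F$ in distribution in this space, under $\P\otimes dg$. A \emph{test functional} is a finite real combination $\lambda(F)=\sum c_jF(y_j)$. It satisfies $\int\lambda(f^g)^2dg\lesssim_\lambda\|f\|^2$. If $\|f_n\|$ is bounded in probability, then $f_n^g$ is tight by \eqref{ell}. In that case local convergence amounts to $\E\int e^{i\lambda(f_n^g)}dg\to\E e^{i\lambda(F)}$ for all $\lambda$, and a perturbation whose norm tends to $0$ in probability does not affect it.

If $\Lambda<\infty$, iteration gives $V(x)\lesssim(\log x)^C$, and dyadic summation gives $\P(|a|>x)\lesssim x^{-2}(\log x)^C$. Hence
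\begin{equation}\label{tails}
\Lambda<\infty\quad\Longrightarrow\quad V(x)=x^{o(1)},\quad\E|a|<\infty,\quad\P\big(\max_{k\le N}|a_k|>n\big)\to0 .
\end{equation}
On the other hand, a large $\Lambda$ makes the vector $\mathbf a=(a_1,\dots,a_N)$ almost sparse.

\begin{lem}\label{sparse}
Let $0<\delta<1$ and $\Lambda>(4\delta^{-3})^{24}$. For infinitely many $n$, with probability at least $1-\delta$, deleting at most $n^{1/7}$ coordinates of $\mathbf a$ leaves a vector of Euclidean norm at most $\delta|\mathbf a|$.
\end{lem}

\subsection{Gaussian fields tools}
For a finite symmetric measure $\nu$ on $\Sp^1$, let $F_\nu$ be the centred Gaussian field with covariance $\int e^{i\xi\cdot(y-y')}d\nu(\xi)$. We write
$$Q(\lambda):=\Var\lambda(F_\mu),\qquad Q_g(\lambda):=\Var\lambda(F_{\one_{A_g}\mu}).$$
For continuous $F:\R^2\to\R$, let $\Omega_F$ be the component of $\{F\ne0\}$ containing $0$. Define
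\begin{equation}\label{cdef}
\Phi_\varphi(F):=\frac{\varphi(\Diam\Omega_F)}{\max(|\Omega_F|,1)},\qquad c(\nu,\varphi):=4\pi\,\E[\Phi_\varphi(F_\nu)],\qquad c(\varphi):=c(\mu,\varphi),
\end{equation}
with $\Phi_\varphi(F)=0$ if $F(0)=0$ or $\Omega_F$ is unbounded. The number $c(\nu,\varphi)$ is unchanged if $\nu$ is rotated or multiplied by a positive constant. We call $F\in C^2(\R^2)$ \emph{regular} if $F(0)\ne0$ and $F$, $\nabla F$ have no common zero.

\begin{lem}[Stability]\label{stab}
Let $\varphi$ be Lipschitz and supported in $[0,D]$, let $R=D+3$, and let $0<s<1/9$. Suppose that $F\in C^2(\R^2)$ satisfies
\begin{equation}\label{good}
|F(0)|>s,\qquad |\nabla F|>\sqrt s\ \text{ on }\ \overline{B_R}\cap\{|F|\le s\}.
\end{equation}
Then every continuous $G$ with $\sup_{B_R}|F-G|<s$ satisfies
$$|\Phi_\varphi(F)-\Phi_\varphi(G)|\lesssim_\varphi\sqrt s+|B_R\cap\{|F|\le s\}|.$$
Consequently, for every $\varphi\in C_c([0,\infty))$, the functional $\Phi_\varphi$ is continuous at each regular $F$.
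\end{lem}

The next lemma consists of a quantitative Bulinskaya lemma and a variant of a special case of the continuity theorem of \cite{KW}.

\begin{lem}\label{gauss}
\begin{enumerate}
\item If $K^{-1}\mu\le\nu\le K\mu$, then $F_\nu$ violates \eqref{good} with probability $O_{K,R}(s^{1/4})$, and $\E|B_R\cap\{|F_\nu|\le s\}|\lesssim_{K,R}s$. In particular, $F_\nu$ is almost surely regular.
\item Let $\nu_j$ be probability measures as in (1), with $K$ depending on $j$, which converge weakly to $(\delta_\xi+\delta_{-\xi})/2$. Then $c(\nu_j,\varphi)\to0$ for every bounded continuous $\varphi$.
\end{enumerate}
\end{lem}

\begin{lem}[Semi-locality]\label{semi}
Suppose that random or deterministic $f_n\in\Hc_n$ converge locally, along some sequence of $n$, to an almost surely regular field $F$. Then, for bounded continuous $\varphi$,
$$\E[\Nc(f_n,\varphi)]/n^2\to4\pi\E[\Phi_\varphi(F)],\qquad\E[\Nc(f_n)]/n^2\to4\pi\E[\Phi_1(F)].$$
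\end{lem}

By \eqref{leg}, Gaussian harmonics converge locally to $F_\mu$. Hence $c(\varphi)$ is the limit announced in the introduction, and $c(1)=c_{NS}$.

\section{Convergence in distribution}
This section contains the positive results.

\begin{prop}\label{positive}
Condition (1) of Theorem \ref{main} implies condition (2). Moreover, $\Lambda<\infty$ implies $c_*(a)>0$.
\end{prop}

\subsection{Step I: Truncation}

\begin{lem}\label{trunc}
If $\Lambda<\infty$, there are $\sigma_n>0$ such that $f_n/\sigma_n=f^\circ+h+\tilde h$, where:
\begin{enumerate}
\item $f^\circ$ has the form \eqref{model}, with i.i.d.\ centred coefficients of variance $1$ and size $O(n^{1/8})$;
\item $h$ is independent of $f^\circ$, $\|h\|$ is bounded in probability, and $\|\tilde h\|\to0$ in probability.
\end{enumerate}
Under condition (1) of Theorem \ref{main}, also $\|h\|\to0$ in probability. If the variance is finite, then $\sigma_n^2\to\Var a$.
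\end{lem}

\begin{proof}
Let $M=n^{1/8}$ and $a''=a\one_{|a|>M}$. Let $a'=a$ if $|a|\le M$, and otherwise let $a'$ be an independent sample of $a$ conditioned on $|a|\le M$. Then $a'$ is independent of $a''$, and
$$a=(a'-\E a')+(a''+\E a')-a'\one_{|a|>M}.$$
Put $\sigma_n^2=\Var a'$. The three terms, divided by $\sigma_n$, give the coefficients of $f^\circ$, $h$ and $\tilde h$.

By \eqref{tails}, $\E a'\to\E a$. So $\sigma_n^2\to\Var a>0$ if the variance is finite, and $\sigma_n^2\sim V(M)\to\infty$ otherwise. In both cases $\E\|\tilde h\|^2\lesssim\P(|a|>M)\to0$. Further,
$$\E\big[\|h\|^2;\ \max_k|a_k|\le n\big]\le2\sigma_n^{-2}\big(V(M^8)-V(M)+(\E a')^2\big).$$
The right-hand side is bounded, and it tends to zero under condition (1). We conclude by \eqref{tails}.
\end{proof}

\subsection{Step II: The central limit theorem}

\begin{prop}\label{clt}
For every test functional $\lambda$ and every sequence of bases,
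\begin{equation}\label{fixedg}
\int\big|\E e^{i\lambda((f^\circ)^g)}-e^{-Q(\lambda)/2}\big|\,dg\to0 .
\end{equation}
Moreover, $\int e^{i\lambda((f^\circ)^g)}dg\to e^{-Q(\lambda)/2}$ and $\|f^\circ\|\to1$ in probability.
\end{prop}

\begin{proof}
Let $b_k$ be the coefficients of $f^\circ$. Replacing them one at a time by Gaussians gives, for $w\in\R^N$,
\begin{equation}\label{lind}
\big|\E e^{i\sum w_kb_k}-e^{-|w|^2/2}\big|\lesssim n^{1/8}\sum|w_k|^3\le n^{1/8}|w|\Big(\sum w_k^4\Big)^{1/2}.
\end{equation}
Take $w_k(g)=N^{-1/2}\lambda(Y_k^g)$. By \eqref{leg}, $|w(g)|^2\to Q(\lambda)$ uniformly. By Sogge's bound, $\int\sum w_k^4\,dg\lesssim n^{-1/2}$. This proves \eqref{fixedg}.

Now let $g,g'$ be independent. The product $w(g)\cdot w(g')$ is a fixed linear combination of terms $P_n(x_g(y_i)\cdot x_{g'}(y_j))$, each of mean square $1/N$. Applying \eqref{lind} to $w(g)-w(g')$ gives
$$\E\Big|\int e^{i\lambda((f^\circ)^g)}dg\Big|^2\to e^{-Q(\lambda)}.$$
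Together with \eqref{fixedg}, this is the second claim. Finally, $\|f^\circ\|^2=N^{-1}\sum b_k^2$ has mean $1$ and variance $O(n^{-3/4})$.
\end{proof}

\subsection{Proof of Proposition \ref{positive}}
Assume condition (1). By Lemma \ref{trunc} and Proposition \ref{clt}, we have $\|f_n/\sigma_n\|\to1$ and $\int e^{i\lambda(f_n^g)/\sigma_n}dg\to e^{-Q(\lambda)/2}$ in probability. Realise all the $f_n$ on one probability space. Every subsequence has a further subsequence along which these limits hold almost surely, for all $\lambda$ with rational points and coefficients.

For almost every sample, the deterministic sequence $f_n/\sigma_n$ then converges locally to $F_\mu$. By Lemma \ref{semi}, $\Nc(f_n)/n^2\to c_{NS}$ and $\Nc(f_n,\varphi)/n^2\to c(\varphi)$ along this subsequence. These ratios are bounded, so condition (2) follows.

Now assume only $\Lambda<\infty$, and take any bases along any sequence of $n$. After passing to a subsequence, $h$ converges locally to some field $X$. For fixed $g$, the fields $(f^\circ)^g$ and $h^g$ are independent. So by \eqref{fixedg}, $f_n/\sigma_n$ converges locally to $F_\mu+X$, with independent summands. Consider the open set
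$$\mathcal O=\{F:\ F(0)>0,\ F<0\text{ on }|y|=3\}.$$
We have $F_\mu(y)=\eta J_0(|y|)+F'(y)$, where $\eta=F_\mu(0)$ is independent of $F'$. Since $J_0(3)<0$, the event $F_\mu+X\in\mathcal O$ holds whenever $\eta$ is large enough in terms of $F'+X$. It therefore has positive probability.

If $f^g\in\mathcal O$, then $B(x_g,3/n)$ contains a component of $\{f=0\}$. Hence $\Nc(f)\gtrsim n^2\int\one_{\mathcal O}(f^g)\,dg$. By the Portmanteau theorem, $\liminf\E[\Nc(f_n)]/n^2>0$ along the subsequence. Thus $c_*(a)>0$. \qed

\section{Anisotropic waves}
For $p\in(0,1)$ and $\tau>0$, put
\begin{equation}\label{Psi}
\nu_{g,\tau}:=\big(1+(\tau-1)\one_{A_g}\big)\mu,\qquad\Psi_{p,\varphi}(\tau):=\int c(\nu_{g,\tau},\varphi)\,dg .
\end{equation}
Let $F_{p,\tau}$ be the field obtained by sampling $g$ and then $F_{\nu_{g,\tau}}$. It is almost surely regular, and $4\pi\E[\Phi_\varphi(F_{p,\tau})]=\Psi_{p,\varphi}(\tau)$.

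\begin{prop}\label{aniso}
\begin{enumerate}
\item Let $\varphi$ be bounded and continuous with $c(\varphi)>0$, and let $T>0$. For $p$ close enough to $1$ and $\tau=(1-p)/(1-p+T)$, we have $\Psi_{p,\varphi}(\tau)<c(\varphi)$.
\item If $\varphi$ is Lipschitz and compactly supported, then $\Psi_{p,\varphi}$ is real-analytic on $(0,\infty)$.
\end{enumerate}
\end{prop}

\subsection{Proof of part (1)}
The measure $\nu_{g,\tau}$ is proportional to $\mu+T(1-p)^{-1}\one_{A_g^c}\mu$. Let $\zeta=\sqrt{1-p^2}$, and write the height of $x_g$ as $u\zeta$.

If $|u|\ge1$, then $A_g^c$ is empty. If $|u|<1$, then $A_g^c$ consists of two antipodal arcs of half-length $\arccos(p/|v|)$, which lies between $\zeta\sqrt{1-u^2}$ and $\arccos p$. As $p\to1$ with $u$ fixed, the arcs shrink and $(1-p)^{-1}\mu(A_g^c)\to\infty$. By Lemma \ref{gauss}(2), $c(\nu_{g,\tau},\varphi)\to0$.

The height is uniform on $[-1,1]$, so bounded convergence in $u$ gives
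$$\Psi_{p,\varphi}(\tau)-c(\varphi)=-\zeta\,\big(c(\varphi)+o_{p\to1}(1)\big)<0.\qed$$

\subsection{Proof of part (2)}
Fix $\tau_0>0$ and let $\mathbb D=\{\tau\in\mathbb C:|\tau-\tau_0|<\tau_0/4\}$. It suffices to show that $\tau\mapsto\E[\Phi_\varphi(F_{\nu_{g,\tau}})]$ extends holomorphically to $\mathbb D$, with a bound independent of $g$.

Each of these fields solves $\Delta F+F=0$. In polar coordinates it therefore has an expansion
$$F=\eta_0J_0(r)+\sqrt2\sum_{l\ge1}J_l(r)(\eta_l\cos l\theta+\eta_{-l}\sin l\theta).$$
Let $\Pi_mF$ be the part with $l\le m$. For $F_\mu$ the $\eta_l$ are independent standard Gaussians. Split $F_\mu$ into the independent fields with spectral measures $\one_{A_g}\mu$ and $\one_{A_g^c}\mu$. This shows that, for $F_{\nu_{g,\tau}}$, the vector $(\eta_l)_{|l|\le m}$ has covariance $I+(\tau-1)B$, where $0\le B\le I$ does not depend on $\tau$.

Let $R$ be as in Lemma \ref{stab}. Since $|J_l(r)|\le(r/2)^l/l!$, we have $\E\sup_{B_R}|F-\Pi_mF|\lesssim C^m/m!$ for real $\tau\in\mathbb D$. Apply Markov's inequality and Lemmas \ref{stab} and \ref{gauss}(1) with $s=m^{-m/3}$. For real $\tau\in\mathbb D$ we obtain
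\begin{equation}\label{approx}
\E|\Phi_\varphi(F)-\Phi_\varphi(\Pi_mF)|\lesssim m^{-m/12}.
\end{equation}

In an eigenbasis of $B$, the density $\gamma_{m,\tau}$ of $(\eta_l)_{|l|\le m}$ is a product of factors $(2\pi z)^{-1/2}e^{-t^2/2z}$, where $z=1-\beta+\beta\tau$ and $\beta\in[0,1]$. This formula is holomorphic in $\tau\in\mathbb D$. If $z_0$ is the value of $z$ at $\tau_0$, then $|z/z_0-1|\le1/4$, so $\operatorname{Re}(z_0/z)\ge4/5$. Integrating one variable at a time,
$$\int|\gamma_{m,\tau}|^2/\gamma_{m,\tau_0}\le\prod\frac{z_0}{|z|\sqrt{3/5}}\le2^{2m+1}.$$
Hence $\psi_m(\tau):=\int\Phi_\varphi(\Pi_mF)\,\gamma_{m,\tau}$ is holomorphic and bounded on $\mathbb D$. The identity
$$\psi_{m+1}(\tau)-\psi_m(\tau)=\int\big(\Phi_\varphi(\Pi_{m+1}F)-\Phi_\varphi(\Pi_mF)\big)\gamma_{m+1,\tau}$$
holds for real $\tau$, and so on all of $\mathbb D$. Now use the Cauchy--Schwarz inequality with respect to $\gamma_{m+1,\tau_0}$, the boundedness of $\Phi_\varphi$, and \eqref{approx} at $\tau_0$. They bound this difference by $O(2^mm^{-m/24})$.

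Thus $\psi_m$ converges on $\mathbb D$, uniformly in $\tau$ and $g$. By \eqref{approx}, the limit is the required extension. \qed

\section{Non-universal bases}

\subsection{Beams}

\begin{lem}\label{beams}
Let $L\le n^{1/3}$, and let $S\subset\{1,\dots,n\}$ be a disjoint union of blocks of $L$ consecutive integers. The space of real functions in the span of $\{e_{\pm k}:k\in S\}$ has an orthonormal basis $\{Z\}$, with associated unit vectors $\mathbf u_Z\in\R^3$, such that
\begin{equation}\label{beam}
\int_{|x\cdot\mathbf u_Z|>r}Z^2d\rho\lesssim\frac1{Lr}\quad(1/L\le r\le1),\qquad\sum_Z\int Z^4d\rho\lesssim Ln\log n .
\end{equation}
\end{lem}

\begin{proof}
For a block $B=\{k_1+1,\dots,k_1+L\}$ and $\omega\in(2\pi/L)\{0,\dots,L-1\}$, let
$$z=L^{-1/2}\sum_{k\in B}e^{-i\omega k}e_k.$$
Our basis consists of the functions $\sqrt2\operatorname{Re}z$ and $\sqrt2\operatorname{Im}z$. We have
$$\sum_\omega|z|^4\le\Big(\sum_{k\in B}|e_k|^2\Big)^2\le L\sum_{k\in B}|e_k|^4,$$
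so the second bound follows from \eqref{SZ}.

For the first bound, let $\mathbf D=(D_1,D_2,D_3)=-i\,x\times\nabla$ and $D_\pm=D_1\pm iD_2$. With the usual choice of phases,
$$D_3e_k=ke_k,\qquad D_+e_k=\beta_ke_{k+1},\qquad D_-e_{k+1}=\beta_ke_k,\qquad\beta_k^2=n(n+1)-k(k+1).$$
Put $\beta=\beta_{k_1}$. For $k_1\le k\le k_1+L$ we have $|\beta_k-\beta|\lesssim\sqrt{nL}\le n/L$.

Let $\epsilon=1/(Lr)$ and $\chi(k)=\min(1,\operatorname{dist}(k,\mathbb Z\setminus B)/(\epsilon L))$. Define $z'=L^{-1/2}\sum\chi(k)e^{-i\omega k}e_k$. Then $\|z-z'\|^2\lesssim\epsilon$. The increments of $\chi$ are at most $1/(\epsilon L)$, and $O(\epsilon L)$ of them are non-zero. Comparing coefficients gives
$$\|D_\pm z'-\beta e^{\pm i\omega}z'\|+\|D_3z'-k_1z'\|\lesssim\frac n{\sqrt\epsilon\,L}.$$
So $\|\mathbf Dz'-\mathbf wz'\|\lesssim n/(\sqrt\epsilon L)$, where $\mathbf w=(\beta\cos\omega,\beta\sin\omega,k_1)$ has $|\mathbf w|\ge n$.

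Since $x\cdot\mathbf Dz'=0$ pointwise, the unit vector $\mathbf u=\mathbf w/|\mathbf w|$ satisfies $\|(x\cdot\mathbf u)z'\|^2\lesssim1/(\epsilon L^2)$. Therefore
$$\int_{|x\cdot\mathbf u|>r}|z|^2d\rho\lesssim\epsilon+\frac1{\epsilon L^2r^2}=\frac2{Lr}.\qedhere$$
\end{proof}

\subsection{The case $1<\Lambda<\infty$}

\begin{prop}\label{middle}
If $1<\Lambda<\infty$, there are $\kappa\in(0,1)$ and a sequence of degrees $n$ with the following property. For all $p\in(0,1)$ and $\tau\in[\kappa,1]$ there are random bases, independent of the coefficients, in which a deterministic multiple of $f_n$ converges locally to $F_{p,\tau}$.
\end{prop}

\begin{proof}
\emph{The scales.} Choose $x_j\to\infty$ with $V(x_j^2)/V(x_j)\to\Lambda$. By Helly's theorem we may assume that $V(x_j^s)/V(x_j)\to H(s)$ for all $s>0$. The function $H$ is non-decreasing, positive and finite, and $H(2)>H(1)$. Its continuity points are dense, so there are two of them with
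$$s_1<s_2<\tfrac32s_1,\qquad\kappa:=H(s_1)/H(s_2)<1 .$$
Put $n=\lfloor x_j^{2s_2}\rfloor$, $L=\lfloor x_j^{2(s_2-s_1)}\rfloor\le n^{1/3}$ and $\sigma^2=V(\sqrt n)$. Then $\sigma\to\infty$ and $\sigma=n^{o(1)}$.

Let $\bar a=a\one_{|a|\le n}$ and $b=(\bar a-\E\bar a)/\sigma$. By \eqref{tails}, $\E\bar a=O(1)$, and replacing the coefficients $a_k/\sigma$ by $b_k$ changes $f_n/\sigma$ by a term whose norm tends to $0$ in probability. Also $\E b^2\le V(n)/\sigma^2\lesssim1$.

We claim that, uniformly,
\begin{equation}\label{cf}
\E e^{iwb}=1-\frac{w^2}2\cdot\begin{cases}1+o(1)&\text{if }w^2=n^{-1+o(1)},\\ \kappa+o(1)&\text{if }w^2=Ln^{-1+o(1)}.\end{cases}
\end{equation}
Put $\vartheta=w/\sigma$ and $y=1/|\vartheta|$. Then $y=x_j^{s+o(1)}$, with $s=s_2$ in the first case and $s=s_1$ in the second. Fix a small $\eta>0$ and split the range of $|\bar a|$ at $y^{1-\eta}$ and $y^{1+\eta}$. Taylor's formula gives
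\begin{multline*}
\Big|\E e^{i\vartheta\bar a}-1-i\vartheta\E\bar a+\frac{\vartheta^2}2V(y^{1-\eta})\Big|\\
\lesssim|\vartheta|^3y^{1-\eta}V(y)+\vartheta^2\big(V(y^{1+\eta})-V(y^{1-\eta})\big)+|\vartheta|\,y^{-1-\eta}V(n).
\end{multline*}
The first and last terms on the right are $o(\vartheta^2)$. Multiplying by $e^{-i\vartheta\E\bar a}$ removes the linear term at the cost of $O(\vartheta^2)=o(w^2)$. Up to $o(1)$, both numbers $V(y^{1\pm\eta})/\sigma^2$ lie between $H((1-2\eta)s)/H(s_2)$ and $H((1+2\eta)s)/H(s_2)$. Letting $\eta\to0$ proves \eqref{cf}.

\emph{The basis.} Write $\tau=1-t(1-\kappa)$ with $t\in[0,1]$. Apply Lemma \ref{beams} to $S=\{1,\dots,k_0\}$, where $k_0=L\lfloor pn/L\rfloor$. Keep each beam independently with probability $t$. Complete the kept beams by a Haar-distributed orthonormal basis of their orthogonal complement, which has dimension $\gtrsim N$.

Fix a test functional $\lambda$, and give $Y\in\Hc_n$ the weight $w_Y=N^{-1/2}\lambda(Y^g)$. Below, ``in mean'' refers to both $g$ and the basis.

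\emph{The sizes of the weights.} Fix a small $\eta>0$. For the Haar vectors, $\E w_Y^4\lesssim n^{-2}$. Hence those with $w_Y^2\notin[n^{-1-\eta},n^{-1+\eta}]$ contribute $O(n^{-\eta})$ in mean to $\sum w_Y^2$.

For the beams, \eqref{beam} gives
\begin{equation}\label{w4}
\int\sum_Zw_Z^4\,dg\lesssim Ln^{-1}\log n .
\end{equation}
So those with $w_Z^2>Ln^{-1+\eta}$ contribute $O(n^{-\eta}\log n)$ in mean. To treat small weights, put $r=n^{\eta/2}/L$, and distinguish whether $|x_g\cdot\mathbf u_Z|\le2r$ or not. By \eqref{beam},
$$\int w_Z^2\,\one_{w_Z^2<Ln^{-1-\eta}}\,dg\lesssim r\,Ln^{-1-\eta}+\frac1{NLr}\lesssim n^{-1-\eta/2}.$$

Let $\eta\to0$ slowly. Apart from weights whose sum of squares is $o(1)$ in mean, the Haar vectors fall under the first case of \eqref{cf} and the beams under the second. As $\E b^2\lesssim1$, the exceptional weights may be deleted.

\emph{The limit.} The sum of $w_Y^2$ over the whole basis tends to $Q(\lambda)$. By Lemma \ref{sector}, the sum over all beams tends to $Q_g(\lambda)$ in mean, since the missing vector $e_0$ contributes $O(1/N)$. By \eqref{w4} and Chebyshev's inequality, the sum over the kept beams tends to $tQ_g(\lambda)$ in mean. Multiplying the factors \eqref{cf}, we obtain
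$$\E\int e^{i\lambda(f_n^g)/\sigma}dg\to\int\exp\Big(-\tfrac12\big(Q(\lambda)-t(1-\kappa)Q_g(\lambda)\big)\Big)dg=\E e^{i\lambda(F_{p,\tau})}.$$
Since $\|f_n/\sigma\|$ is bounded in probability, the proof is complete.
\end{proof}

\subsection{The case of large $\Lambda$}

\begin{prop}\label{large}
For every $\varepsilon>0$ there is $\Lambda_\varepsilon<\infty$ such that, if $\Lambda>\Lambda_\varepsilon$, then for infinitely many $n$ some basis has $\E[\Nc(f_n,1)]\le\varepsilon n^2$.
\end{prop}

For $h\in\Hc_n$, put $h^*(x)=\sup_{B(x,1/n)}|h|$ and $[h]=\int\min(1,h^*)\,d\rho$. This quantity is subadditive. If $T\subset\Sp^2$ and $T_+$ is its $2/n$-neighbourhood, then \eqref{ell} gives
\begin{equation}\label{bracket}
[h]\lesssim\rho(T_+)+\|h\one_{T^c}\|.
\end{equation}

\begin{lem}\label{few}
For every $\varepsilon>0$ there is $p\in(0,1/2)$ with the following property. Let $W$ be uniform on the unit sphere of a $p$-sector $E$. Let $h\in\Hc_n$ be random, possibly dependent on $W$, with $\E[h]\le p$. Then $\limsup\E[\Nc(W+h,1)]/n^2\le\varepsilon/2$.
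\end{lem}

\begin{proof}
Fix $R\ge1$ and $r,s\in(0,1)$. Let $X$ be the union of the nodal domains of $W+h$ of diameter at most $R/n$. By Lemma \ref{det} and the Faber--Krahn inequality,
$$\Nc(W+h,1)/n^2\lesssim1/R+\rho(X).$$

Let $x\in X$ be at distance at least $r$ from the $x_3$-axis. The arc $\{\rot_ux:0\le u\le u_0\}$, with $u_0=4R/(rn)$, leaves $B(x,R/n)$. It therefore meets the zero set inside this disc. Writing $\partial$ for the derivative along the rotations, we get
$$|W(x)|\le\int_0^{u_0}|\partial W(\rot_ux)|\,du+\sup_{B(x,R/n)}|h|.$$

We estimate the three terms in turn.
\begin{itemize}
\item Since $\mu(A_g)\ge2p/\pi$, Lemma \ref{sector} shows that $\E W(x)^2\ge1/2$ outside a set of measure $o(1)$. For such $x$ we have $\P(|W(x)|\le2s)\lesssim s$, because $W(x)$ is a multiple of one coordinate of a uniform unit vector.
\item Since $\|\partial W\|\le k_0\le2pn$, the integral exceeds $s$ on a set of measure $O(Rp/(rs))$.
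\item If the supremum exceeds $s$, the average of $\min(1,h^*)$ over $B(x,(R+1)/n)$ is $\gtrsim s/R^2$. This happens on a set of measure $O(R^2[h]/s)$.
\end{itemize}
Thus, with an absolute constant,
$$\E\rho(X)\lesssim r^2+s+\frac{Rp}{rs}+\frac{R^2p}s+o(1).$$
Choose $R$, then $r$ and $s$, and finally $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Take $p$ from Lemma \ref{few}. Let $L=\lfloor n^{1/3}\rfloor$ and $k_0=n-L\lfloor(1-p)n/L\rfloor$, and let $E$ be the corresponding $p$-sector. By Lemma \ref{beams}, $E^\perp$ has a basis of beams.

Partition $\{1,\dots,N\}$ into $\dim E$ non-empty groups of size at most $2/p$, and mark one index in each group. Let $O$ act on $\R^N$ by independent Haar orthogonal matrices on the groups, and put $\mathbf b=O\mathbf a$. Send the vector $\mathbf b_1$ of marked coordinates to $E$ by an independent Haar-distributed isometry. Use the other coordinates as the coefficients of the beams. This defines a random isometry $\R^N\to\Hc_n$, that is, a random basis.

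The event $\mathbf a=0$ has probability $o(1)$, so we may discard it and normalise $|\mathbf a|=1$. Then $f_n$ is a multiple of $W+h$, where $W$ is uniform on the unit sphere of $E$ and
$$h=|\mathbf b_1|^{-1}\sum_Zb_ZZ.$$

We have $|\mathbf b_1|^2=\sum_G|\mathbf a_G|^2\theta_G^2$. Here $G$ runs over the groups and, given $\mathbf a$, each $\theta_G$ is distributed as a coordinate of a uniform unit vector in $\R^G$. If $|\mathbf b_1|\le\gamma$, then $\sum_G|\mathbf a_G|^2\one_{\theta_G^2\le2\gamma^2}\ge1/2$. By Markov's inequality, this has probability $O_p(\gamma)$. Fix $\gamma=\gamma(p)$ so that the probability is at most $p/4$.

Let $\delta>0$, and let $\Lambda$ and $n$ be as in Lemma \ref{sparse}. With probability at least $1-\delta-p/4$, we can write $h=h'+h''$ as follows. The term $h''$ has $\|h''\|\le\delta/\gamma$. The term $h'$ has $\|h'\|\le1/\gamma$ and is a combination of $J\le2n^{1/7}/p$ beams.

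Let $T$ be the union of the strips $|x\cdot\mathbf u_Z|\le n^{-1/6}$ of these $J$ beams. By \eqref{beam},
$$\rho(T_+)\lesssim Jn^{-1/6}\to0,\qquad\|h'\one_{T^c}\|\lesssim\gamma^{-1}J^{1/2}(Ln^{-1/6})^{-1/2}\to0.$$
By \eqref{bracket}, $\E[h]\le p/4+\delta+O(\delta/\gamma)+o(1)$. This is less than $p$ for a suitable $\delta=\delta(p)$ and large $n$.

Lemma \ref{few} now bounds the average of $\E[\Nc(f_n,1)]$ over our random basis by $\varepsilon n^2$, and some realisation of the basis does at least as well as the average. We may take $\Lambda_\varepsilon=(4\delta^{-3})^{24}$.
\end{proof}

\subsection{Non-centred coefficients}

\begin{prop}\label{mean}
Suppose that $\Var a=1$ and $\E a=m\neq0$. For every $p\in(0,1)$ there are random bases in which $f_n$ converges locally to a multiple of $F_{p,\tau}$, with $\tau=(1-p)/(1-p+m^2)$.
\end{prop}

\begin{proof}
Let $E$ be a $p$-sector, and let $W$ be uniform on the unit sphere of $E^\perp$. Apply a reflection to a fixed basis so that $N^{-1/2}\sum Y_k=W$. Then $f_n=\tilde f_n+mW$, where $\tilde f_n$ has coefficients $a_k-m$.

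By Lemma \ref{trunc}, the limit \eqref{fixedg} holds for $\tilde f_n$, uniformly in the basis. Next, $W$ is a Gaussian vector of $E^\perp$ divided by its norm, and $\dim E^\perp\sim(1-p)N$. So Lemma \ref{sector} gives
$$\E e^{im\lambda(W^g)}\to\exp\Big(-\frac{m^2(Q(\lambda)-Q_g(\lambda))}{2(1-p)}\Big).$$
Conditioning on $W$, we find that the local limit has, given $g$, the spectral measure
$$\mu+\frac{m^2}{1-p}\one_{A_g^c}\mu=\tau^{-1}\nu_{g,\tau}.\qedhere$$
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

\begin{proof}[Proof of Theorem \ref{second}]
Part (2) follows from Proposition \ref{large}, since $\Nc(f)\le\Nc(f,1)$. It shows that $c_*(a)=0$ when $\Lambda=\infty$. Together with Proposition \ref{positive}, this gives part (1).

For part (3), rescale so that $\Var a=1$. Choose $p$ by Proposition \ref{aniso}(1), with $\varphi=1$ and $T=(\E a)^2$. By Proposition \ref{mean} and Lemma \ref{semi}, the average of $\E[\Nc(f_n)]/n^2$ over a random basis tends to $\Psi_{p,1}(\tau)<c_{NS}$.
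\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{positive} shows that (1) implies (2). Since $c(1)>0$, a Lipschitz cut-off $\varphi$ that equals $1$ on a long interval has $c(\varphi)>0$. So (2) implies (3).

Assume (3). The convergence there is uniform in the basis, so it also holds for random bases. Since $\Nc(f,\varphi)\le\|\varphi\|_\infty\Nc(f,1)$ and $c(\varphi)>0$, Proposition \ref{large} gives $\Lambda<\infty$.

Suppose that $\Lambda>1$. By Proposition \ref{middle} and Lemma \ref{semi}, $\Psi_{p,\varphi}=c(\varphi)$ on $[\kappa,1]$ for every $p$. By Proposition \ref{aniso}(2), the same holds on $(0,\infty)$. This contradicts Proposition \ref{aniso}(1), so $\Lambda=1$.

Finally, suppose that the variance is finite and $\E a\ne0$. Propositions \ref{mean} and \ref{aniso}(1), with Lemma \ref{semi}, give random bases for which $\lim\E[\Nc(f_n,\varphi)]/n^2<c(\varphi)$. This contradicts (3), and (1) follows.
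\end{proof}

\appendix
\section{Proof of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{det}]
Cut $\Sp^2$ by the $O(n/R)$ planes $x_i\in\frac R{3n}\mathbb Z$, $i=1,2,3$. On each resulting circle $f$ is a trigonometric polynomial of degree at most $n$, so the circle meets at most $2n$ domains. A domain meeting no circle lies in a cube of side $R/(3n)$, and has geodesic diameter less than $R/n$. This proves the first claim.

For $f\not\equiv0$, the zero set is a finite union of closed curves and graphs with no vertex of degree less than two \cite{Che}. Euler's formula gives $\Nc(f)\le\Nc(f,1)$.

The boundary of a domain counted by $\Nc_{\rm reg}$ consists of smooth closed curves, each a component of the zero set. Fix a point where $f\ne0$. To each such domain not containing the point, assign the boundary curve that separates it from the point. This assignment is injective, which gives the lower bound.
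\end{proof}

\begin{proof}[Proof of Lemma \ref{sector}]
Consider the complex measures on $[-1,1]$
$$m_n^{y,y'}=\frac1N\sum_ke_k(x_g(y))\overline{e_k(x_g(y'))}\,\delta_{k/n}.$$
Their total variation is at most $1$. By \eqref{leg}, their Fourier transforms satisfy
$$P_n\big(\rot_{s/n}x_g(y)\cdot x_g(y')\big)\to J_0(|y+sv-y'|)=\int e^{is\xi\cdot v}e^{i\xi\cdot(y-y')}d\mu(\xi).$$
So $m_n^{y,y'}$ converges weakly to the image of $e^{i\xi\cdot(y-y')}d\mu$ under $\xi\mapsto\xi\cdot v$. Moreover $2|m_n^{y,y'}|\le m_n^{y,y}+m_n^{y',y'}$, and the limit of the right-hand side has no atoms. Hence the masses of $[-k_0/n,k_0/n]$ converge, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sparse}]
Let $U(x)=\E\min(a^2,x^2)$. The function $U(x)/x^2$ decreases continuously to $0$. So for large real $m$ we can define $q_m$ by $q_m^2=mU(q_m)$, and $\ell(m):=U(q_m)$ is non-decreasing. Put $m_1=n^{7/8}$, $m_2=n^{15/16}$ and $K=4\delta^{-3}$.

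Delete the coordinates with $|a_k|>q_{m_1}$. Their expected number is at most $N/m_1=o(n^{1/7})$, and what remains has expected squared norm at most $N\ell(m_1)$. On the other hand, $\sum_k\min(a_k^2,q_{m_2}^2)$ has mean $N\ell(m_2)$ and variance at most $Nm_2\ell(m_2)^2$. So $|\mathbf a|^2\ge N\ell(m_2)/2$ with probability $1-o(1)$. If $\ell(m_2)\ge K\ell(m_1)$ for infinitely many $n$, the lemma follows from Markov's inequality.

Otherwise $\ell(m^{1.07})\le K\ell(m)$ for all large $m$. Then $\ell(m)\lesssim(\log m)^C$, so $q_m=m^{1/2+o(1)}$ and $U(x)=x^{o(1)}$. For large $x$ it follows that $V(x^2)\le\ell(x^5)\le K^{24}\ell(x)$, and
$$\ell(x)\le U(x^{2/3})\le V(x)+x^{4/3}\P(|a|>x)\le V(x)+x^{-2/3}U(x)=V(x)+o(1).$$
This gives $\Lambda\le K^{24}$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
We may assume $F(0)>s$. Let $\Omega^\pm$ be the component of $0$ in $B_R\cap\{F>\pm s\}$. Both $\Omega_F$ and $\Omega_G$ contain $\Omega^+$. If $\Diam\Omega^+\ge D$, both functionals vanish. So assume that $\Omega^+\subset B_D$.

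By compactness, \eqref{good} remains true with $|F|\le s'$ in place of $|F|\le s$, for some $s'$ with $s<s'<\min(2s,F(0))$. On $B_{D+2}\cap\{F>-s\}$ define a map $\pi$ as follows. If $F(y)\ge s'$, let $\pi(y)=y$. Otherwise, follow the flow of $\nabla F/|\nabla F|^2$ from $y$ up to the level $s'$. The map $\pi$ is continuous and moves points by less than $3\sqrt s<1$.

It sends paths starting at $0$ to paths in $\Omega^+$. Hence $\Omega^-$ lies within distance $3\sqrt s$ of $\Omega^+$, and in particular in $B_{D+1}$. It follows that $\Omega_F$ and $\Omega_G$ are contained in $\Omega^-$.

If $y\in\Omega^-$ and $F(y)>s$, the flow line joins $y$ to $\Omega^+$ inside $\{F>s\}$. Thus $\Omega^-\setminus\Omega^+\subset\{|F|\le s\}$. The diameters of $\Omega_F$ and $\Omega_G$ therefore differ by at most $6\sqrt s$, and their areas by at most $|B_R\cap\{|F|\le s\}|$. This proves the estimate.

A regular $F$ satisfies \eqref{good} for all small $s$, and its zero set is null. The last claim follows by approximating $\varphi$ uniformly by Lipschitz functions.
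\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
(1) The variable $F(y)$ and the vector $(F(y),\nabla F(y))$ have bounded densities. This gives the bound on the expected area and $\P(|F(0)|\le s)\lesssim s$.

Put $H=s^{-1/4}$. The norm $\|F\|_{C^2(B_{R+1})}$ has bounded expectation, so it exceeds $H$ with probability $O(s^{1/4})$. Suppose that it is at most $H$ and that the second condition in \eqref{good} fails at $y$. Then $|F|\lesssim Hs$ and $|\nabla F|\lesssim H\sqrt s$ on the disc of radius $\sqrt s$ about $y$. The expected area of the set of such points in $B_{R+1}$ is $O(H^3s^2)$. So this event has probability $O(H^3s)=O(s^{1/4})$.

(2) The fields $F_{\nu_j}$ are tight and converge in distribution to a plane wave. A plane wave is almost surely regular and has no bounded nodal domain. Lemma \ref{stab} therefore gives the claim for compactly supported $\varphi$.

It remains to bound the contribution of the domains of diameter larger than $R$, uniformly in $j$. Let $S$ be a square of side $R/2$. By stationarity, this contribution is at most $4\pi\|\varphi\|_\infty|S|^{-1}$ times the expected number of such domains meeting $S$. Each of them meets $\partial S$, which carries $O(R)$ zeros on average by Rice's formula. So the contribution is $O(1/R)$.
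\end{proof}

\begin{proof}[Proof of Lemma \ref{semi}]
Let $\Omega_x$ be the nodal domain of $f$ containing $x$. For compactly supported $\varphi$,
$$\frac{\Nc(f,\varphi)}{n^2}=4\pi\int\frac{\varphi(n\Diam\Omega_x)}{n^2|\Omega_x|}\,d\rho(x)=4\pi\int\Phi_\varphi(f^g)\,dg+o(1),$$
uniformly in $f$. Here we used $n^2|\Omega_x|\ge2$, and the fact that on a fixed disc the map $y\mapsto x_g(y)$ is a similarity up to a factor $1+O(n^{-2})$. Lemma \ref{stab} and the continuous mapping theorem give the first claim for such $\varphi$.

For bounded $\varphi$, cut off at $R$ and let $R\to\infty$. Use Lemma \ref{det} on the sphere and dominated convergence in the plane.

Finally, consider the domains of diameter at most $R/n$ that are not counted by $\Nc_{\rm reg}$. By the Faber--Krahn inequality, their number is at most $O(n^2)$ times the measure of those $g$ for which $f^g$ and $\nabla f^g$ have a common zero in $\overline{B_R}$. This condition defines a closed subset of $C^1(\R^2)$, which $F$ avoids almost surely. So their expected number is $o(n^2)$. Lemma \ref{det} now gives $\E[\Nc(f_n,1)-\Nc(f_n)]=o(n^2)$.
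\end{proof}

\end{document}
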